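\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short construction of singular polynomials]{A short construction of singular polynomials for the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\leq n\leq N$, let $m$ be a positive integer not divisible by $n$, and put $n_{1}=n/\gcd(m,n)$. Dunkl (Int. Math. Res. Not. 2004) proved that at the parameter value $-\frac{m}{n}$ certain nonsymmetric Jack polynomials in $N$ variables have no poles, are annihilated by the Dunkl operators, and form a seminormal basis of an irreducible $S_{N}$-module of isotype $(n-1,(n_{1}-1)^{l},\rho)$. This paper gives a short proof of the whole theorem. A composition with a prescribed spectral vector determines a path through the nodes of the Ferrers diagram of the isotype. For the relevant spectral vectors the path can step backward at most once, and this forces it to read the diagram row by row. The argument replaces the case analysis of critical pairs in the earlier proofs. It needs no differentiation formulae or hook-length products, and it covers all pairs $(m,n)$ together.
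\end{abstract}
\maketitle

\section{Introduction}

We give a short proof of Dunkl's theorem \cite{D2} on the polynomials in the joint kernel of the Dunkl operators of the symmetric group $S_{N}$. The group acts on polynomials in $x_{1},\ldots,x_{N}$ by permuting the variables. Transpositions are written $(i,j)$, and $s_{i}=(i,i+1)$. A \textit{composition} is an element $\alpha$ of $\mathbb{N}_{0}^{N}$, where $\mathbb{N}_{0}=\{0,1,2,\ldots\}$. It has the monomial $x^{\alpha}=\prod_{i}x_{i}^{\alpha_{i}}$ and the nonincreasing rearrangement $\alpha^{+}$, and $s_{i}\alpha$ is obtained from it by exchanging $\alpha_{i}$ and $\alpha_{i+1}$. Exponents in a partition indicate repeated parts. Coefficients lie in $\mathbb{Q}(\kappa)$, with $\kappa$ an indeterminate, until $\kappa$ is specialized.

\begin{definition}
For $1\leq i\leq N$ the Dunkl operator \cite{D1} and the Cherednik operator are
\[
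\mathcal{D}_{i}f=\frac{\partial f}{\partial x_{i}}+\kappa\sum_{j\neq i}\frac{f-(i,j)f}{x_{i}-x_{j}},\qquad
\mathcal{U}_{i}f=\mathcal{D}_{i}(x_{i}f)-\kappa\sum_{j<i}(j,i)f.
\]
A nonconstant polynomial is singular for $\kappa_{0}\in\mathbb{Q}$ if all the $\mathcal{D}_{i}$ annihilate it at $\kappa=\kappa_{0}$.
\end{definition}

Dunkl, de Jeu and Opdam \cite{DJO} showed that singular polynomials exist precisely for $\kappa_{0}=-\frac{m}{n}\notin\mathbb{Z}$ with $m\geq1$ and $2\leq n\leq N$. Dunkl constructed an irreducible module of them for each pair $(m,n)$ in \cite{D2}, and proved in \cite{D3} that there are no others. The construction in \cite{D2} rests on differentiation formulae for nonsymmetric Jack polynomials, on hook-length products, and on a long analysis of \textit{critical pairs}, which are pairs of compositions whose spectral vectors coincide at $\kappa_{0}$.

The work closest to ours is that of Colmenarejo and Dunkl \cite{CD} on the analogue for Macdonald polynomials. They label the polynomials by tableaux and obtain singularity from the action of the simple reflections, once certain poles are known to be absent. The same plan is used for vector-valued Jack polynomials in \cite{D4}, and we follow it too. In \cite{CD} the exclusion of poles takes three sections: an ``equipolar'' property, a reduction to special configurations, and an analysis of the critical pairs of these configurations. When $\gcd(m,n)=1$ the labels are admissible in the sense of Kasatani \cite{K}, who proved the absence of poles in the Macdonald case by means of wheel conditions and duality. Carr\'{e}, Goncalves and Luque \cite{CGL} treat staircase labels by tracking poles in the Yang--Baxter graph.

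The contribution of this paper is the path argument of Section 3, which excludes all the relevant poles at once. Section 2 proves two known facts about Jack polynomials, Section 4 deduces the theorem, and Section 5 contains examples and a comparison with \cite{D2}. Only two results are quoted without proof: the commutativity and triangularity of the $\mathcal{U}_{i}$, and Murphy's description of the irreducible $S_{N}$-modules. We state these next.

\begin{definition}
For compositions $\alpha\neq\beta$ of the same degree, write $\alpha\succ\beta$ if $\sum_{i\leq j}\alpha_{i}\geq\sum_{i\leq j}\beta_{i}$ for every $j$. Write $\alpha\vartriangleright\beta$ if $\alpha^{+}\succ\beta^{+}$, or if $\alpha^{+}=\beta^{+}$ and $\alpha\succ\beta$. Put
\begin{align*}
r(\alpha,i)&=\#\{j:\alpha_{j}>\alpha_{i}\}+\#\{j\leq i:\alpha_{j}=\alpha_{i}\},\\
\xi_{i}(\alpha)&=(N-r(\alpha,i))\kappa+\alpha_{i}+1.
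\end{align*}
The spectral vector of $\alpha$ is $\xi(\alpha)=(\xi_{1}(\alpha),\ldots,\xi_{N}(\alpha))$.
\end{definition}

Thus, if the indices are listed by increasing value of $\alpha_{i}$, with the larger index first in case of a tie, then $N-r(\alpha,i)$ is the number of indices listed before $i$.

The operators $\mathcal{U}_{i}$ commute, and $\mathcal{U}_{i}x^{\alpha}-\xi_{i}(\alpha)x^{\alpha}$ is a $\mathbb{Z}[\kappa]$-linear combination of monomials $x^{\beta}$ with $\beta\vartriangleleft\alpha$ (see \cite{O} and \cite[Ch.~8]{DX}). Setting $\kappa=0$ recovers $\alpha$ from $\xi(\alpha)$, so the spectral vectors are distinct. Hence there is a basis of polynomials
\[
\zeta_{\alpha}=x^{\alpha}+\sum_{\beta\vartriangleleft\alpha}A_{\beta\alpha}x^{\beta},\qquad A_{\beta\alpha}\in\mathbb{Q}(\kappa),\qquad\mathcal{U}_{i}\zeta_{\alpha}=\xi_{i}(\alpha)\zeta_{\alpha},
\]
and every joint eigenvector is a multiple of one of them. These are the monic \textit{nonsymmetric Jack polynomials}, denoted by $\zeta_{\alpha}^{x}$ in \cite{D2}. A \textit{pole} of $\zeta_{\alpha}$ means a pole of some $A_{\beta\alpha}$.

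Let $\sigma$ be a partition of $N$. A node $v$ of its Ferrers diagram has a row $rw(v)$, counted from the top, a column $cm(v)$, and the \textit{content} $c(v)=cm(v)-rw(v)$. By a \textit{tableau} we mean a bijection $T$ from the nodes to $\{1,\ldots,N\}$ that decreases along each row. It is \textit{standard} if it also decreases down each column; the substitution $i\mapsto N+1-i$ gives the usual convention. Let $Y(\sigma)$ be the set of standard tableaux of shape $\sigma$. Write $rw(i,T)$ and $c(i,T)$ for the row and content of the node containing $i$, and $s_{i}T$ for the result of exchanging the entries $i$ and $i+1$. Put $\omega_{i}=\sum_{j>i}(i,j)$. Murphy's theorem \cite{Mu} says that the irreducible $\mathbb{Q}S_{N}$-module of isotype $\sigma$ has a basis $\{e_{S}:S\in Y(\sigma)\}$ with $\omega_{i}e_{S}=c(i,S)e_{S}$ for all $i$.

For the rest of the paper fix integers $m\geq1$ and $2\leq n\leq N$ with $\frac{m}{n}\notin\mathbb{Z}$. Set
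\[
\kappa_{0}=-\frac{m}{n},\qquad d=\gcd(m,n),\qquad m_{1}=\frac{m}{d},\qquad n_{1}=\frac{n}{d}\geq2,
\]
and write $N-n+1=l(n_{1}-1)+\rho$ with $l\geq0$ and $1\leq\rho\leq n_{1}-1$. Let $\gamma_{1}=0$ and $\gamma_{j}=(d+j-2)m_{1}$ for $2\leq j\leq l+2$, and define
\begin{align*}
\tau&=\left(n-1,(n_{1}-1)^{l},\rho\right),\\
\lambda&=\left((m+lm_{1})^{\rho},(m+(l-1)m_{1})^{n_{1}-1},\ldots,m^{n_{1}-1},0^{n-1}\right).
\end{align*}
So $\lambda$ has $\tau_{j}$ parts equal to $\gamma_{j}$; for $l=0$ it is $(m^{\rho},0^{n-1})$. To a tableau $T$ of shape $\tau$ attach the composition $\alpha(T)$ with
\[
\alpha(T)_{i}=\gamma_{rw(i,T)}.
\]
The tableau $T_{0}$ in which $N,N-1,\ldots,1$ are entered row by row has $\alpha(T_{0})=\lambda$. The map $T\mapsto\alpha(T)$ is a bijection from $Y(\tau)$ to the \textit{reverse lattice permutations} of $\lambda$, that is, the rearrangements in which every final segment contains $\gamma_{j}$ at least as often as $\gamma_{j+1}$, for each $j$.

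\begin{theorem}[Dunkl \cite{D2}]\label{main}
For $T\in Y(\tau)$ the polynomial $\zeta_{\alpha(T)}$ has no pole at $\kappa_{0}$. Let $f_{T}$ be its value at $\kappa=\kappa_{0}$.
\begin{enumerate}
\item[(i)] Each $f_{T}$ is singular for $\kappa_{0}$.
\item[(ii)] The module $\mathrm{span}_{\mathbb{Q}}\{wf_{T_{0}}:w\in S_{N}\}$ generated by the specialization of $\zeta_{\lambda}$ is irreducible of isotype $\tau$. It has the basis $\{f_{T}:T\in Y(\tau)\}$, and $\omega_{i}f_{T}=c(i,T)f_{T}$.
\item[(iii)] The group acts on this basis by Young's seminormal form. Namely, $s_{i}f_{T}=f_{T}$ if $i$ and $i+1$ share a row of $T$, and $s_{i}f_{T}=-f_{T}$ if they share a column. Otherwise, with $a=(c(i,T)-c(i+1,T))^{-1}$,
\[
s_{i}f_{T}=
\begin{cases}
af_{T}+f_{s_{i}T}, & rw(i,T)<rw(i+1,T),\\
af_{T}+(1-a^{2})f_{s_{i}T}, & rw(i,T)>rw(i+1,T).
\end{cases}
\]
\end{enumerate}
\end{theorem}

\section{Transformation formulae and poles}

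The definitions give $w\mathcal{D}_{i}w^{-1}=\mathcal{D}_{w(i)}$ for $w\in S_{N}$, and $\mathcal{D}_{i}x_{i}=x_{i}\mathcal{D}_{i}+1+\kappa\sum_{j\neq i}(i,j)$. Therefore
\begin{gather}
\mathcal{U}_{i}=x_{i}\mathcal{D}_{i}+1+\kappa\omega_{i},\label{murphy}\\
\mathcal{U}_{i}s_{i}=s_{i}\mathcal{U}_{i+1}+\kappa,\qquad\mathcal{U}_{i+1}s_{i}=s_{i}\mathcal{U}_{i}-\kappa,\label{hecke}
\end{gather}
and $s_{i}$ commutes with $\mathcal{U}_{j}$ for $j\neq i,i+1$. The first proposition is standard (see \cite{KS} and \cite[Ch.~8]{DX}).

\begin{proposition}\label{swap}
Let $\alpha\in\mathbb{N}_{0}^{N}$, $1\leq i<N$ and $a=\kappa/(\xi_{i}(\alpha)-\xi_{i+1}(\alpha))$. Then
\[
s_{i}\zeta_{\alpha}=
\begin{cases}
\zeta_{\alpha}, & \alpha_{i}=\alpha_{i+1},\\
a\zeta_{\alpha}+\zeta_{s_{i}\alpha}, & \alpha_{i}<\alpha_{i+1},\\
a\zeta_{\alpha}+(1-a^{2})\zeta_{s_{i}\alpha}, & \alpha_{i}>\alpha_{i+1}.
\end{cases}
\]
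\end{proposition}

\begin{proof}
By (\ref{hecke}), $g=(s_{i}-a)\zeta_{\alpha}$ is zero or a joint eigenvector with the list of eigenvalues $s_{i}\xi(\alpha)$. If $\alpha_{i}=\alpha_{i+1}$ then $a=1$. In this case $s_{i}\xi(\alpha)$ differs from $\xi(\alpha)$ but agrees with it at $\kappa=0$, so it is not a spectral vector, and $g=0$. If $\alpha_{i}<\alpha_{i+1}$ then $s_{i}\xi(\alpha)=\xi(s_{i}\alpha)$. Since $s_{i}\alpha\vartriangleright\alpha$, the coefficient of $x^{s_{i}\alpha}$ in $g$ is $1$, so $g=\zeta_{s_{i}\alpha}$. If $\alpha_{i}>\alpha_{i+1}$, the preceding case gives $\zeta_{\alpha}=(s_{i}+a)\zeta_{s_{i}\alpha}$, and we apply $s_{i}-a$.
\end{proof}

The second proposition is the critical pair criterion of \cite{D2}; see also \cite{K}.

\begin{proposition}\label{pole}
If no $\beta\vartriangleleft\alpha$ in $\mathbb{N}_{0}^{N}$ satisfies $\xi(\beta)=\xi(\alpha)$ at $\kappa=\kappa_{0}$, then $\zeta_{\alpha}$ has no pole at $\kappa_{0}$.
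\end{proposition}

\begin{proof}
For each $\beta\vartriangleleft\alpha$ choose an index $i(\beta)$ at which the two specialized vectors differ. By triangularity $x^{\alpha}-\zeta_{\alpha}$ is a combination of the $\zeta_{\beta}$ with $\beta\vartriangleleft\alpha$. Hence
\[
\zeta_{\alpha}=\Biggl(\prod_{\beta\vartriangleleft\alpha}\frac{\mathcal{U}_{i(\beta)}-\xi_{i(\beta)}(\beta)}{\xi_{i(\beta)}(\alpha)-\xi_{i(\beta)}(\beta)}\Biggr)x^{\alpha}.
\]
The numerators preserve $\mathbb{Z}[\kappa][x_{1},\ldots,x_{N}]$, and the denominators are nonzero at $\kappa_{0}$.
\end{proof}

\section{Uniqueness of spectral vectors}

From now on tableaux have shape $\tau$ unless another shape is named. Let
\[
t_{0}<t_{1}<\cdots<t_{N-1}
\]
be the nodes in \textit{reading order}: row by row from the top, and from left to right in each row. The first row consists of $t_{0},\ldots,t_{n-2}$, and every other row has at most $n_{1}-1$ nodes.

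\begin{lemma}\label{content}
For every $k$ we have $c(t_{k})\equiv k\pmod{n_{1}}$, and $c(t_{k})=k$ if $t_{k}$ is in the first row. If $T$ is a tableau and $T(t_{k})=i$, then $N-r(\alpha(T),i)=k$, and
\[
\xi_{i}(\alpha(T))=1+\kappa_{0}\,c(i,T)\quad\text{at }\kappa=\kappa_{0}.
\]
\end{lemma}

\begin{proof}
Let $t_{k}$ be in row $j$. If $j=1$ then $c(t_{k})=k$. If $j\geq2$ then
\[
k=(n-1)+(j-2)(n_{1}-1)+cm(t_{k})-1=c(t_{k})+(d+j-2)n_{1}.
\]
In both cases $c(t_{k})=k-n_{1}\gamma_{j}/m_{1}$, and $\gamma_{j}/m_{1}$ is an integer. The $\gamma_{j}$ increase with $j$ and the rows of $T$ decrease, so $N-r(\alpha(T),i)$ counts the nodes before $t_{k}$. Finally $k\kappa_{0}+\gamma_{j}=\kappa_{0}c(t_{k})$, because $\kappa_{0}=-m_{1}/n_{1}$.
\end{proof}

An \textit{inversion} of a tableau $T$ is a pair of nodes $(A,B)$ with $rw(A)\leq rw(B)$, $cm(A)\leq cm(B)$ and $T(A)<T(B)$. A standard tableau has none. Call $T$ \textit{nearly standard} if it is standard, or if $T=s_{i}S$ for a standard tableau $S$ in which $i$ and $i+1$ share a column. Exchanging $i$ and $i+1$ changes the relative order of no other pair of entries. So a nearly standard tableau has at most one inversion $(A,B)$, and then $B$ is directly below $A$.

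\begin{definition}
Let $T$ be a tableau. A $T$-path is a list $u_{0},\ldots,u_{N-1}$ of all the nodes for which there are integers $0\leq b_{0}\leq b_{1}\leq\cdots\leq b_{N-1}$ such that
\[
c(u_{k})=k-n_{1}b_{k},\qquad\text{and}\qquad T(u_{k})>T(u_{k+1})\ \text{ whenever }b_{k}=b_{k+1}.
\]
The pairs $(u_{k},u_{k+1})$ are its steps. A step $(v,w)$ is backward if $w<v$.
\end{definition}

Each step $(v,w)$ is of one of two types:
\begin{enumerate}
\item[(a)] $c(w)=c(v)+1$ and $T(v)>T(w)$;
\item[(b)] $c(w)=c(v)+1-en_{1}$ for some integer $e\geq1$.
\end{enumerate}

\begin{lemma}\label{back}
If $(v,w)$ is a backward step of a $T$-path, then $(w,v)$ is an inversion of $T$.
\end{lemma}

\begin{proof}
Suppose first that $v$ is below the first row. Then $cm(v)\leq n_{1}-1$, so
\[
c(w)-c(v)=\bigl(cm(w)-cm(v)\bigr)+\bigl(rw(v)-rw(w)\bigr)\geq2-n_{1}.
\]
Hence the step has type (a), so $T(w)<T(v)$ and $c(w)-c(v)=1$. As $w<v$, this equation forces $rw(w)<rw(v)$, and then $cm(w)\leq cm(v)$. Thus $(w,v)$ is an inversion.

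It remains to show that no backward step starts in the first row. We claim that
\begin{equation}\label{climb}
(t_{h-1},t_{h})\text{ is a step whenever }n_{1}-1\leq h\leq n-2.
\end{equation}
Indeed, the path starts at content $c(u_{0})\leq0<h$, it visits the node $t_{h}$ of content $h$, and each step raises the content by at most $1$. So some step goes from content $h-1$ to content $h$. Contents below the first row are at most $n_{1}-3<h-1$, so this step is $(t_{h-1},t_{h})$.

Now suppose $(t_{p},t_{q})$ is a step with $q<p\leq n-2$. It has type (b), so $p=q-1+en_{1}\geq n_{1}-1$. If $p<n-2$, then (\ref{climb}) says that $t_{p}$ is followed by $t_{p+1}$, a contradiction. If $p=n-2$, then $q\equiv-1\pmod{n_{1}}$, so $q\geq n_{1}-1$. Now (\ref{climb}) says that $t_{q}$ is preceded by $t_{q-1}$, again a contradiction.
\end{proof}

\begin{lemma}\label{path}
If $T$ is nearly standard, then every $T$-path has $u_{k}=t_{k}$ for all $k$.
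\end{lemma}

\begin{proof}
Otherwise take the least $k$ with $u_{k}\neq t_{k}$, and put $A=t_{k}$. The nodes $u_{k},\ldots,u_{N-1}$ are $t_{k},\ldots,t_{N-1}$ in some order. So $u_{k}>A$, and the path reaches $A$ later, by a backward step $(B,A)$. By Lemma \ref{back}, $(A,B)$ is the unique inversion of $T$, the node $B$ is directly below $A$, and no other step is backward. The path therefore moves forward from $u_{k}$ to $B$, and
\[
A<u_{k}\leq B,\qquad c(u_{k})\equiv k\equiv c(A)\pmod{n_{1}}.
\]
If $u_{k}$ is in the row of $B$, then $c(A)-c(u_{k})=cm(B)-cm(u_{k})+1$ lies between $1$ and $n_{1}-1$, which contradicts the congruence. So $u_{k}$ is in the row of $A$, at least $n_{1}$ places to the right of $A$. Only the first row can be that long. But then $c(u_{k})>c(A)=k$, whereas $c(u_{k})=k-n_{1}b_{k}\leq k$.
\end{proof}

\begin{theorem}\label{unique}
Let $T$ be nearly standard. If $\beta\in\mathbb{N}_{0}^{N}$ and $\xi(\beta)=\xi(\alpha(T))$ at $\kappa=\kappa_{0}$, then $\beta=\alpha(T)$. Consequently $\zeta_{\alpha(T)}$ has no pole at $\kappa_{0}$.
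\end{theorem}

\begin{proof}
For $0\leq k<N$ let $i_{k}$ be the index with $N-r(\beta,i_{k})=k$. Let $u_{k}$ be the node of $T$ containing $i_{k}$, and put $b_{k}=\beta_{i_{k}}/m_{1}$. By the definition of $r$, the $b_{k}$ are nondecreasing, and $b_{k}=b_{k+1}$ implies $i_{k}>i_{k+1}$. By Lemma \ref{content} the hypothesis reads $k\kappa_{0}+\beta_{i_{k}}=\kappa_{0}c(u_{k})$, that is,
\[
c(u_{k})=k-n_{1}b_{k}.
\]
Each $b_{k}$ is an integer, since $m_{1}b_{k}$ and $n_{1}b_{k}$ are integers and $\gcd(m_{1},n_{1})=1$. So $(u_{k})$ is a $T$-path, and $u_{k}=t_{k}$ by Lemma \ref{path}. Now Lemma \ref{content} gives $r(\beta,i)=r(\alpha(T),i)$ for all $i$, and the equality of the spectral vectors gives $\beta=\alpha(T)$. The last assertion follows from Proposition \ref{pole}.
\end{proof}

\section{The module of singular polynomials}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{unique} the polynomials $f_{T}$, $T\in Y(\tau)$, exist. Their leading monomials $x^{\alpha(T)}$ are distinct, so they form a basis of their $\mathbb{Q}$-span $V$. By Lemma \ref{content},
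\begin{equation}\label{eigen}
\mathcal{U}_{i}f_{T}=\bigl(1+\kappa_{0}c(i,T)\bigr)f_{T}\quad\text{at }\kappa=\kappa_{0}.
\end{equation}

We begin with (iii). Apply Proposition \ref{swap} to $\alpha(T)$. Consecutive entries of a standard tableau have different contents, so the coefficient $a$ in that proposition specializes to the finite value $(c(i,T)-c(i+1,T))^{-1}$. If $i$ and $i+1$ share a row, then $\alpha(T)_{i}=\alpha(T)_{i+1}$ and $s_{i}f_{T}=f_{T}$. If they share neither a row nor a column, then $s_{i}T$ is standard and $\alpha(s_{i}T)=s_{i}\alpha(T)$, and the stated formulae follow by specialization. If they share a column, then $i$ is directly below $i+1$, and
\[
s_{i}\zeta_{\alpha(T)}=a\zeta_{\alpha(T)}+(1-a^{2})\zeta_{\alpha(s_{i}T)}
\]
with $a=-1$ at $\kappa_{0}$. The tableau $s_{i}T$ is nearly standard, so $\zeta_{\alpha(s_{i}T)}$ has no pole at $\kappa_{0}$ by Theorem \ref{unique}. Hence $s_{i}f_{T}=-f_{T}$. This proves (iii) and shows that $V$ is an $S_{N}$-module.

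For (i), set $\kappa=\kappa_{0}$. The entry $N$ occupies the corner $t_{0}$ of every standard tableau, so $\mathcal{U}_{N}$ is the identity on $V$ by (\ref{eigen}). Since $\mathcal{U}_{N}=x_{N}\mathcal{D}_{N}+1$ by (\ref{murphy}), we get $\mathcal{D}_{N}V=0$. For $i<N$ it follows that $\mathcal{D}_{i}V=(i,N)\mathcal{D}_{N}(i,N)V=0$.

For (ii), comparing (\ref{murphy}) with (\ref{eigen}) now gives $\omega_{i}f_{T}=c(i,T)f_{T}$. Let $W$ be an irreducible submodule of $V$, of isotype $\sigma$. By Murphy's theorem $W$ contains a joint eigenvector of the $\omega_{i}$ whose eigenvalues are the contents of the nodes of $\sigma$, in some order. The $f_{T}$ form a basis of joint eigenvectors of $V$, so these eigenvalues are also the contents of the nodes of $\tau$. A diagram is determined by the number of nodes of each content, so $\sigma=\tau$. Then $\dim W=\#Y(\tau)=\dim V$. Thus $V=W$ is irreducible, and it is generated by its nonzero element $f_{T_{0}}$.
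\end{proof}

\section{Conclusion}

The theorem is stated in \cite{D2} for two families, and Theorem \ref{main} contains both. The isotypes $(\mu,N-\mu)$ with $\kappa_{0}=-\frac{m}{\mu+1}$ and $\gcd(m,\mu+1)<\frac{\mu+1}{N-\mu}$ are the case $l=0$, $n=\mu+1$; the inequality says that $N-\mu\leq n_{1}-1$. The isotypes $(s(\mu+1)+\mu,\mu^{l},\rho)$ are the case $l\geq1$, $n_{1}=\mu+1$, $d=s+1$. The differentiation formulae of \cite{D2}, and its description of critical pairs in more than $N$ variables, are auxiliary results that the present proof does not need and does not reprove.

As an example take $N=8$ and $(m,n)=(2,6)$. Then $n_{1}=3$, $\tau=(5,2,1)$ and $\lambda=(3,2,2,0^{5})$. For each nearly standard $T$, the only $T$-path has the contents $0,1,2,3,4,-1,0,-2$, with $(b_{k})=(0,0,0,0,0,2,2,3)$.

Theorem \ref{unique} does not extend to tableaux with two inversions. Take $N=4$ and $(m,n)=(1,3)$, so that $\tau=(2,2)$, and let $T$ have the rows $(3,1)$ and $(4,2)$. Then $t_{3},t_{1},t_{2},t_{0}$ is a $T$-path with two backward steps. Correspondingly, $\alpha(T)=(0,1,0,1)$ and $(0,0,1,1)$ have the same spectral vector $(\frac{2}{3},1,1,\frac{4}{3})$ at $\kappa=-\frac{1}{3}$. A simple reflection applied to a standard tableau creates at most one inversion, so such coincidences do not enter the proof.

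\end{document}
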